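\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathbb I}
\newcommand{\Pp}{\mathcal P}
\newcommand{\La}{\Lambda}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}

\begin{document}

\title{Very tall scattered spaces of uncountable width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an uncountable regular cardinal $\kappa$, it is consistent with $\kappa^{<\kappa}=\kappa$ that there are locally compact scattered spaces of width $\kappa$ and of every nonzero height below $\kappa^{+++}$. In particular, CH is consistent with the existence of such spaces of width $\omega_1$ and of every nonzero height below $\omega_4$.
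\end{abstract}

\maketitle

\section{Introduction}

An \emph{LCS space} is a locally compact scattered Hausdorff space. We write $I_\alpha(X)$ for the $\alpha$-th Cantor--Bendixson level of $X$. We call $X$ a \emph{$(\kappa,\eta)$-space}, or a space of width $\kappa$ and height $\eta$, if it is an LCS space with $|I_\alpha(X)|=\kappa$ for $\alpha<\eta$ and $I_\eta(X)=\emptyset$. Heights are always assumed to be nonzero. By Stone duality, results on these spaces translate into results on superatomic Boolean algebras.

Juh\'asz and Weiss \cite{JW} constructed $(\omega,\eta)$-spaces for all $\eta<\omega_2$. Baumgartner and Shelah \cite{BS} forced an $(\omega,\omega_2)$-space, which cannot exist under CH, and Mart\'{\i}nez \cite{M01} extended this to all heights below $\omega_3$.

For uncountable $\kappa=\kappa^{<\kappa}$, a $(\kappa,\kappa^+)$-space was obtained by forcing in \cite{M92} and from a morass in \cite{KM}. Mart\'{\i}nez \cite{M99} forced $(\kappa,\eta)$-spaces for all $\eta<\kappa^{++}$. Mart\'{\i}nez and Soukup \cite{MS} realized a large class of nonconstant cardinal sequences, again of length less than $\kappa^{++}$.

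The next step is the problem of thin-very tall spaces of uncountable width. The consistency of an $(\omega_1,\omega_3)$-space is Problem 5.3 in Bagaria's survey \cite{Ba}. Constructions of $(\kappa,\kappa^{++})$-spaces were announced in preprints of Merimovich \cite{Me} and of Mota and Weiss \cite{MW}. We know of no published version of either, and we do not use their results. Both concern the height $\kappa^{++}$ only. Width $\omega_1$ and all heights below $\omega_4$ were reached in \cite{MS22} for locally Lindel\"of scattered P-spaces, where countable subcovers take the place of finite ones.

We obtain all heights below $\kappa^{+++}$, in a single model.

\begin{theorem}\label{main}
Let $\kappa$ be an uncountable cardinal with $\kappa^{<\kappa}=\kappa$, and assume $\square_{\kappa^+}$ and $\square_{\kappa^{++}}$. Then there is a $\kappa$-complete cardinal preserving poset which forces that a $(\kappa,\eta)$-space exists for every $\eta<\kappa^{+++}$.
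\end{theorem}

In $L$ the hypotheses hold for every uncountable regular $\kappa$, by \cite{Je}. Since an $\omega_1$-complete poset adds no reals, we get the following.

\begin{corollary}
If ZFC is consistent, then so is ZFC $+$ CH $+$ ``there is an $(\omega_1,\eta)$-space for every $\eta<\omega_4$''.
\end{corollary}

The proof develops the method of \cite{MS}, which goes back to \cite{M99}. There the levels are organized by a tree of intervals and its orbits, the order is required to factor through the right endpoints of the intervals (condition (P6) of \cite{MS}), and two infinite conditions are amalgamated after new points have been inserted below the old ones. That argument needs orbits of size at most $\kappa$ at all points that lie below other points, whereas ours have size up to $\kappa^+$. We therefore take small compact spaces as conditions, and express the factorization by continuous retractions. We then attach retractions of the same kind to elementary submodels of size $\kappa$, which cut the orbits down to size $\kappa$. The insertion of new points becomes a density lemma (Lemma \ref{full}), and the amalgamation itself is a gluing of two compact spaces along a common retract.

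Models as side conditions are due to Todor\v{c}evi\'c \cite{To84}. They were applied to scattered spaces in \cite{VV} and \cite{MW}, and the choice of a reflected condition that avoids the lower models is familiar from such arguments. Our use of square to control intersections of models is also of a standard kind; compare \cite{To07}. For retractions of compact spaces induced by elementary submodels see, for example, \cite{Cu}.

We now describe the objects that will be forced. For an ordinal $\eta>0$ let
\[
T_\eta=(\eta\times\kappa\times\kappa)\cup\{\infty\},\qquad\text{where }\infty=\langle\eta,0,0\rangle .
\]
For $x=\langle\gamma,\xi,i\rangle\in T_\eta$ put $c(x)=\gamma$ and $h(x)=\kappa\cdot\gamma+\xi$.

\begin{definition}
An \emph{$\eta$-frame} is a compact Hausdorff space $X$ with $\infty\in X\subset T_\eta$, together with clopen sets $U_x$ $(x\in X)$ such that $U_\infty=X$, $x\in U_x$, and $h(y)<h(x)$ for all $y\in U_x\setminus\{x\}$.

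The frame is \emph{rich} if $X=T_\eta$ and, whenever $\alpha<h(x)$, each neighbourhood of $x$ contains a point $y$ with $h(y)=\alpha$.
\end{definition}

The sets $U_x$ separate points, so they generate the clopen algebra and determine the topology. Theorem \ref{main} is a consequence of the next two statements.

\begin{theorem}\label{main2}
Under the hypotheses of Theorem \ref{main} there is a $\kappa$-complete $\kappa^{++}$-c.c.\ poset $\Pp$ which preserves $\kappa^+$ and forces that there is a rich $\eta$-frame for every $\eta<\kappa^{+++}$.
\end{theorem}

\begin{proposition}
Every rich $\eta$-frame has an open subspace which is a $(\kappa,\eta)$-space.
\end{proposition}

\begin{proof}
A point $x$ with $h(x)=\alpha$ is isolated in $\{y:h(y)\ge\alpha\}$, as $U_x$ shows. By richness, no other point of this set is isolated in it. So by induction $I_\alpha(X)=\{x:h(x)=\alpha\}$, which has size $\kappa$ for $\alpha<\kappa\cdot\eta$. The set $\{x:h(x)<\eta\}$ is open and is as required.
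\end{proof}

\section{Proof of Theorem \ref{main2}}

Fix $\kappa$ as in the theorem. A set is \emph{small} if it has size less than $\kappa$.

\subsection*{Models}

Let $\theta=\kappa^{+4}$ and $\mathfrak A=\langle H(\theta),\in,<^*\rangle$, where $<^*$ is a well-ordering. For $\mu\in\{\kappa^+,\kappa^{++}\}$ let $\langle C^\mu_\gamma\rangle$ be the $<^*$-least $\square_\mu$-sequence. Thus, for limit $\gamma<\mu^+$, the set $C^\mu_\gamma$ is a club in $\gamma$ of order type at most $\mu$, and $C^\mu_\beta=C^\mu_\gamma\cap\beta$ for each of its limit points $\beta<\gamma$.

\begin{definition}
Let $M\prec\mathfrak A$, $\kappa\subset M$ and $M^{<\kappa}\subset M$.
\begin{enumerate}[(a)]
\item $M$ is a \emph{$\kappa$-model} if $|M|=\kappa$ and $\otp(C^\mu_{\sup(M\cap\mu^+)})\notin M$ for both $\mu=\kappa^+$ and $\mu=\kappa^{++}$.
\item $M$ is a \emph{$\kappa^+$-model} if $|M|=\kappa^+$, $\kappa^+\subset M$, and each subset of $M$ of size $\kappa$ is included in an element of $M$ of size $\kappa^+$.
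\end{enumerate}
A \emph{model} is a set of either kind. Its \emph{rank} is the ordinal $\tau_M=M\cap\kappa^+$.
\end{definition}

\begin{lemma}\label{models}
\begin{enumerate}[(a)]
\item For large regular $\chi$ and $x\in H(\chi)$ there is $M^*\prec H(\chi)$ with $x,\mathfrak A\in M^*$ such that $M^*\cap H(\theta)$ is a $\kappa$-model. The same holds for $\kappa^+$-models.
\item If $N$ is a $\kappa$-model, $M$ is a model and $\tau_N<\tau_M$, then there is $Y\in M$ with $N\cap M\cap\kappa^{+++}\subset Y\subset M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a continuous increasing chain $\langle M_i:i<\kappa^+\rangle$ of elementary submodels of $H(\chi)$ of size $\kappa$, with $\kappa\cup\{x,\mathfrak A\}\subset M_0$ and $\{M_i\}\cup M_i^{<\kappa}\subset M_{i+1}$. Fix $\mu$, and let $s_i=\sup(M_i\cap\mu^+)$ and $s=\sup_is_i$. For club many $i$ we have $C^\mu_{s_i}=C^\mu_s\cap s_i$, and the order types of these sets are distinct. By Fodor's lemma, $\otp(C^\mu_{s_i})\notin M_i$ for club many $i$. Take $M^*=M_i$ for an $i$ of cofinality $\kappa$ which works for both values of $\mu$. For a $\kappa^+$-model, take the union of such a chain with models of size $\kappa^+$ and $\kappa^+\subset M_0$.

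(b) This is clear for $\kappa^+$-models, so let $M$ be a $\kappa$-model and $W=N\cap M$. We show for $\mu=\kappa^+,\kappa^{++},\kappa^{+++}$ in turn that all limit points of $W\cap\mu$ belong to $M$, and that $W\cap\mu$ is included in some $Z_\mu\in M$ of size $\kappa$. For $\mu=\kappa^+$ this holds because $W\cap\kappa^+=\tau_N<\tau_M$. Assume it for $\mu$, and write $C_\gamma=C^\mu_\gamma$.

Let $\gamma$ be a limit point of $W\cap\mu^+$, and suppose that $\gamma\notin M$. Since $W$ is closed under small suprema, $\cf\gamma=\kappa$ and cofinally many limit points $\beta$ of $C_\gamma$ lie in $W$. For these, $\otp(C_\beta)\in W\cap\mu$, so $\otp(C_\gamma)\in M$ by the inductive hypothesis. Hence $\gamma\ne\sup(M\cap\mu^+)$. Let $\gamma^*$ be the least ordinal of $M$ above $\gamma$. By elementarity $\gamma$ is a limit point of $C_{\gamma^*}$. So $\gamma$ is the $\otp(C_\gamma)$-th element of $C_{\gamma^*}$, and $\gamma\in M$, a contradiction.

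In particular $\gamma=\sup(W\cap\mu^+)$ is in $M$, and its cofinality is $\kappa$. Let $E\in M$ be a club in $\gamma$ of size $\kappa$ with $0\notin E$. For $\beta\in E$ let $g_\beta$ be the $<^*$-least map of $\mu$ onto $\beta$. The set $E\cap W$ is cofinal in $\gamma$, and $W\cap\beta=g_\beta[W\cap\mu]$ for $\beta\in E\cap W$. So we can take $Z_{\mu^+}=\bigcup_{\beta\in E}g_\beta[Z_\mu]$.
\end{proof}

\subsection*{Orbits}

In this subsection and the next, $0<\eta<\kappa^{+++}$ is fixed and all models contain $\eta$.

For an interval $\La=[\alpha,\beta)$ write $\La^-=\alpha$, $\La^+=\beta$ and $\La^\circ=(\alpha,\beta)$. As in \cite{M99,MS}, we generate a tree $\I$ of intervals from the root $[0,\eta)$.
\begin{itemize}
\item Singletons have no children.
\item If $\beta$ is a limit, the children of $[\alpha,\beta)$ are the intervals $[\varepsilon_\nu,\varepsilon_{\nu+1})$, where $\langle\varepsilon_\nu:\nu<\cf\beta\rangle$ is the $<^*$-least increasing continuous sequence cofinal in $\beta$ with $\varepsilon_0=\alpha$.
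\item If $\alpha<\beta$, the children of $[\alpha,\beta+1)$ are $[\alpha,\beta)$ and $\{\beta\}$.
\end{itemize}
Any two members of $\I$ are nested or disjoint. If $\La'\subsetneq\La$ and $\La'$ is not a singleton, then $\La'^+<\La^+$. Consequently each $\gamma<\eta$ lies in only finitely many members of $\I$, the smallest being $\{\gamma\}$, and at most two members have the same right endpoint. The letter $\La$ always denotes a member of $\I$. Every model $K$ contains $\I$, so
\begin{equation}\label{inK}
\La\in K\iff\La\cap K\ne\emptyset\iff\La^+\in K .
\end{equation}

For $\gamma<\ell\le\eta$ let $\La(\gamma,\ell)$ be the largest $\La$ with $\gamma\in\La\subset\ell$. These intervals partition $\ell$. The \emph{orbit} $o(\ell)$ consists of their left endpoints together with $\ell$. For $\ell<\eta$, each of them is a child, to the left of $\ell$, of one of the finitely many intervals containing $\ell$. As an interval has fewer than $\kappa^{++}$ children to the left of a given one, $|o(\ell)|\le\kappa^+$. This is also true for $\ell=\eta$.

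Put $K_\La=[0,\eta]\setminus\La^\circ$. If $K$ is a model or a set $K_\La$, and $\gamma\le\eta$, let
\[
K(\gamma)=\min(K\cap[\gamma,\eta]).
\]
The \emph{gaps} of $K$ are the maximal intervals of $[0,\eta]\setminus K$. For $\gamma\notin K$ we define $\La_K(\gamma)$ as follows. If $K=K_\La$, it is $\La$. If $K$ is a model, it is the smallest member of $\I\cap K$ containing $\gamma$. In both cases the gap containing $\gamma$ is included in $\La_K(\gamma)^\circ$, and $\La_K$ is constant on this gap. Moreover
\begin{equation}\label{exit}
\text{if }\gamma\in\La'^\circ\text{ and }\La'\subsetneq\La_K(\gamma),\text{ then }\La'^+<K(\gamma).
\end{equation}
For models this follows from \eqref{inK}.

Let $K$ be a model and $\gamma\notin K$. Some child of $\La_K(\gamma)$ is not in $K$, so $\cf(\La_K(\gamma)^+)>\kappa$. If $K$ is a $\kappa^+$-model, then $K\cap\kappa^{++}$ is an ordinal, and so $K(\gamma)=\La_K(\gamma)^+$. Finally, $\cf K(\gamma)>\kappa$ and $K$ is closed under small suprema. Hence every gap of a model meets a small closed set $L\subset[0,\eta]$ in a clopen subset of $L$.

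\begin{lemma}\label{orbit}
Let $K,K'$ be models with $\tau_K\le\tau_{K'}$, let $\gamma<\ell\in K\cap K'$, where $\ell\le\eta$, and let $\La=\La(\gamma,\ell)$.
\begin{enumerate}[(a)]
\item If $\La\in K$, then $\La\in K'$.
\item If $\La\notin K$, then $K(\gamma)\in o(\ell)\cap K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both models contain the $<^*$-least map of $\kappa^+$ onto $o(\ell)$, so $K\cap o(\ell)\subset K'$. Applying this to $\La^-$ gives (a). For (b), let $\delta=K(\gamma)$. By \eqref{inK}, $\La^+\le\delta\le\ell$. If $\delta<\ell$, then $\La(\delta,\ell)^-$ belongs to $K\cap(\gamma,\delta]$ and so equals $\delta$. Thus $\delta\in K\cap o(\ell)$.
\end{proof}

\subsection*{Frames with retractions}

In a frame $X$, each set $X^\gamma=\{x\in X:c(x)\ge\gamma\}$ is closed. We say that a map $t$ \emph{moves $z$ across $U$} if exactly one of $z$ and $tz$ lies in $U$. In that case, if $U$ is a Boolean combination of some sets, then $t$ moves $z$ across one of them.

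\begin{definition}\label{cond}
An \emph{$\eta$-condition} $p$ consists of objects $X$, $U_x$, $\N$ and $t_K$ with the following properties.
\begin{enumerate}[(P1)]
\item $X$, with the sets $U_x$, is a small $\eta$-frame, and $\N$ is a small set of $\kappa$-models containing $\eta$. We put $\K=\N\cup\{K_\La:\La\in\I\}$.
\item For $K\in\K$, the map $t_K:X\to X$ satisfies $c(t_Kz)\ge K(c(z))$, and $t_Kz=z$ if $c(z)\in K$. For each $\gamma\le\eta$, the retraction $t_K^\gamma:X^\gamma\to X^{K(\gamma)}$ given by
\[
t^\gamma_Kz=\begin{cases}z&\text{if }c(z)\ge K(\gamma),\\ t_Kz&\text{otherwise}\end{cases}
\]
is continuous.
\item If $K\in\K$ and $c(x)\in K$, then $t_K$ moves no point across $U_x$.
\item If $K\in\N$ and $U$ is clopen, then the values $c(z)$ of the points $z$ which $t_K$ moves across $U$ lie in finitely many gaps of $K$.
\item If $K,K'\in\K$, $\gamma=c(z)$ and $K(\gamma)\in K'$, then $t^\gamma_Kt_{K'}z=t_Kz$.
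\end{enumerate}
We call $p$ \emph{full} if $c$ is continuous on $X$ and $c(t_Kz)=K(c(z))$ for all $K\in\K$ and $z\in X$.
\end{definition}

We write $X_p$, $U^p_x$, $\N_p$, $\K_p$ when necessary, and $t_\La$ for $t_{K_\La}$. The following remarks will be used throughout.

We have $t_K^\gamma z=t_Kz$ whenever $\gamma\le c(z)\le K(\gamma)$. So in a full condition (P5) reads $t_Kt_{K'}z=t_Kz$. In any condition, (P5) is trivial if $\gamma\in K$ or $\gamma\in K'$, and it is equivalent to
\[
t^\gamma_Kt^\gamma_{K'}=t^\gamma_K\text{ on }X^\gamma\qquad\text{whenever }K(\gamma)\in K'.
\]
By (P3), $t_\La$ can move a point across $U_x$ only if $c(x)\in\La^\circ$. Therefore, for each clopen set $U$,
\begin{equation}\label{fin}
\text{only finitely many of the maps $t_\La$ move a point across $U$.}
\end{equation}

Let $e$ be a map between two such structures with $c(ez)\ge c(z)$ for all $z$. We say that $e$ \emph{commutes with $K$} if $e\,t^\gamma_K=t^\gamma_K\,e$ on $X^\gamma$ for all $\gamma$. It is enough to check this at the points $z$ with $c(z)=\gamma$. If $e$ commutes with $K$ and $t_K$ moves $z$ across $e^{-1}V$, then $t_K$ moves $ez$ across $V$, and $c(z)$, $c(ez)$ lie in the same gap of $K$. So (P3), (P4) and \eqref{fin} pass from $V$ to $e^{-1}V$.

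\begin{definition}
For $\eta$-conditions we put $q\le p$ if $X_p\subset X_q$, $\N_p\subset\N_q$, and there is a map $e:X_q\to X_p$ such that
\begin{enumerate}[(a)]
\item $e$ is the identity on $X_p$, and $U^q_x=e^{-1}U^p_x$ for all $x\in X_p$;
\item $e$ commutes with every $K\in\K_p$.
\end{enumerate}
\end{definition}

By (a) the map $e$ is unique and continuous. Since $z\in U^q_{ez}$, either $ez=z$ or $h(ez)>h(z)$. These maps compose, so $\le$ is a partial order. We do not require $X_p$ to be a subspace of $X_q$.

\subsection*{Forcing construction}

\begin{definition}
The elements of $\Pp$ are the pairs
\[
\bp=\langle\N_\bp,\langle p_\eta:\eta\in S_\bp\rangle\rangle,
\]
where $\N_\bp$ is a small set of $\kappa$-models, $S_\bp$ is a small set of nonzero ordinals below $\kappa^{+++}$, and each $p_\eta$ is an $\eta$-condition with $\N_{p_\eta}=\{N\in\N_\bp:\eta\in N\}$. We put $\bq\le\bp$ if $\N_\bq\supset\N_\bp$, $S_\bq\supset S_\bp$, and $q_\eta\le p_\eta$ for all $\eta\in S_\bp$. We call $\bp$ \emph{full} if every $p_\eta$ is full.
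\end{definition}

Note that $\Pp\subset H(\theta)$. Any $\eta$ can be added to $S_\bp$, using the \emph{trivial} $\eta$-condition with $X=\{\infty\}$, which is full.

The theorem will be derived from four lemmas, whose proofs are postponed.

\begin{lemma}\label{limit}
Let $\mathcal D$ be a nonempty directed family of $\eta$-conditions. Then $X=\bigcup_{p\in\mathcal D}X_p$, with the sets $U_x=\bigcup\{U^p_x:p\in\mathcal D,\ x\in X_p\}$, is an $\eta$-frame. If $\mathcal D$ is small, this frame carries an $\eta$-condition below all members of $\mathcal D$, with set of models $\bigcup_{p\in\mathcal D}\N_p$.
\end{lemma}

\begin{lemma}\label{dense}
\begin{enumerate}[(a)]
\item Let $p$ be an $\eta$-condition, $x\in X_p$, $y\in T_\eta\setminus X_p$ and $h(y)<h(x)$. Then there is $q\le p$ with $\N_q=\N_p$, $y\in X_q$ and $ey=x$.
\item If $M$ is a $\kappa$-model and $\bp\in\Pp\cap M$, then there is $\bq\le\bp$ with $M\in\N_\bq$.
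\end{enumerate}
\end{lemma}

\begin{lemma}\label{full}
Every $\eta$-condition $p$ has a full extension $q$ with $\N_q=\N_p$.
\end{lemma}

\begin{lemma}\label{amalg}
Let $M^*\prec H(\chi)$ contain $\mathfrak A$, $\Pp$ and a set $D\subset\Pp$, and let $M=M^*\cap H(\theta)$. Suppose that $\bq\in D$ is full, and that $M\in\N_\bq$ or $M$ is a $\kappa^+$-model. Then $\bq$ is compatible with some $\bp\in D\cap M$.
\end{lemma}

Let us deduce Theorem \ref{main2}. Applying Lemmas \ref{limit} and \ref{full} in each coordinate, we see that $\Pp$ is $\kappa$-complete and that the full conditions are dense.

Let $\bp$ force that $\dot f:\kappa\to\kappa^+$. Choose $M^*$ containing $\Pp$, $\bp$ and $\dot f$ such that $M$ is a $\kappa$-model, and choose $\bp'\le\bp$ with $M\in\N_{\bp'}$. For $\alpha<\kappa$, any full $\bq\le\bp'$ which decides $\dot f(\alpha)$ is compatible with a condition in $M$ which decides $\dot f(\alpha)$, by Lemma \ref{amalg}. So $\bp'$ forces the range of $\dot f$ to be included in $\tau_M$. Thus $\kappa^+$ is preserved.

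Let $A$ be an antichain, and let $D$ be the set of conditions which extend a member of $A$. Choose $M^*$ containing $\Pp$ and $A$ such that $M$ is a $\kappa^+$-model. Each member of $A$ has a full extension, which is compatible with some $\bp\in D\cap M$. So it is the unique member of $A$ above $\bp$, and it belongs to $M$. Hence $|A|\le\kappa^+$, and $\Pp$ is $\kappa^{++}$-c.c.

Finally let $G$ be generic and $0<\eta<\kappa^{+++}$. The spaces $X_p$ remain compact in $V[G]$, since their clopen algebras acquire no new subsets. Apply the first part of Lemma \ref{limit} in $V[G]$ to $\{p_\eta:\bp\in G,\ \eta\in S_\bp\}$. By Lemma \ref{dense}(a) with $x=\infty$, the resulting frame has underlying set $T_\eta$. A clopen neighbourhood of a point $x$ is a Boolean combination of finitely many sets $U_z$. Once $x$ and these $z$ belong to $X_p$, every new point $y$ with $ey=x$ lies in that neighbourhood. So the frame is rich, again by Lemma \ref{dense}(a). This gives the theorem.

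\begin{proof}[Proof of Lemma \ref{limit}]
The spaces $X_p$ with the maps $e$ form an inverse system. Given a thread $\langle x_p:p\in\mathcal D\rangle$, choose $p$ with $h(x_p)$ minimal. Then $x_q=x_p$ for all $q\le p$ in $\mathcal D$. Conversely, each point of $X$ is the eventual value of a unique thread. So $X$ is identified with the inverse limit, which is compact Hausdorff. If $e_p$ is the projection to $X_p$, then $U_x=e_p^{-1}U^p_x$ for $x\in X_p$. Thus $X$ is a frame.

The set $X^\gamma$ is the inverse limit of the sets $X_p^\gamma$. For $K\in\bigcup_p\K_p$, the maps $t^\gamma_K$ therefore induce a continuous retraction $t^\gamma_K:X^\gamma\to X^{K(\gamma)}$. Put $t_Kz=t_K^{c(z)}z$. As $e_pz=z$ for all sufficiently strong $p$, these maps are related as in (P2). Each $e_p$ commutes with the members of $\K_p$, and each clopen set has the form $e_p^{-1}V$. This gives (P3) and (P4). The identity in (P5) holds after applying any sufficiently strong $e_p$, so it holds.
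\end{proof}

\begin{proof}[Proof of Lemma \ref{dense}]
(a) Add $y$ as an isolated point. Put $ey=x$ and $U_y=\{y\}$, and pull back the other sets $U_z$ along $e$. Keep the maps $t_K$ on $X_p$. With $\gamma=c(y)$, put $t_Ky=y$ if $\gamma\in K$, and $t_Ky=t^\gamma_Kx$ otherwise. Then (P1), (P2) and (P4) are clear, and $e$ commutes with every $K$. No other point is sent to $y$, which gives (P3) for $U_y$. Finally, (P5) at $y$ is the identity $t^\gamma_Kt^\gamma_{K'}x=t^\gamma_Kx$.

(b) We have $S_\bp\subset M$ and $X_{p_\eta}\subset M$ for $\eta\in S_\bp$. Let $t_M$ be the identity in each coordinate. All new instances of (P2)--(P5) are trivial.
\end{proof}

\begin{proof}[Proof of Lemma \ref{full}]
Close $c[X_p]$ under the functions $\gamma\mapsto K(\gamma)$ for $K\in\K_p$. The result $L_0$ is small, since each $\gamma$ lies in only finitely many $\La$. Its closure $L$ in the order topology is small too. If $\ell\notin K$ is a limit point of $L_0$, then a final segment of $\ell$ is disjoint from $K$, so $K(\ell)\in L_0$. Hence $L$ is closed under the same functions. Let
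\[
X=\{\langle z,\gamma\rangle\in X_p\times L:\gamma\le c(z)\},
\]
a closed subspace of $X_p\times L$, and let $e\langle z,\gamma\rangle=z$.

Identify $\langle z,c(z)\rangle$ with $z$. Choose $\xi_0<\kappa$ above the second coordinates of all points of $X_p$, an injection $j:X_p\to\kappa$, and $r:X_p\to\kappa$ such that $h(z)<h(z')$ implies $r(z)<r(z')$. For $\gamma<c(z)$, identify $\langle z,\gamma\rangle$ with the point $\langle\gamma,\xi_0+r(z),j(z)\rangle$ of $T_\eta$. Then $c\langle z,\gamma\rangle=\gamma$, so $c$ is continuous. Put
\[
t_K\langle z,\gamma\rangle=\langle t^\gamma_Kz,K(\gamma)\rangle .
\]

We check continuity of $t_K^\beta$. It is the identity unless $L$ meets $[\beta,K(\beta))$, in which case $K(\beta)\in L$. It is then the identity on the closed set where $\gamma\ge K(\beta)$, and it is $\langle z,\gamma\rangle\mapsto\langle t_K^\beta z,K(\beta)\rangle$ on the closed set where $\beta\le\gamma\le K(\beta)$. So (P2) holds. The requirements of fullness hold, $e$ commutes with every $K$, and (P5) follows from (P5) for $p$.

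The clopen algebra of $X$ is generated by the sets $e^{-1}V$ and $\{v:c(v)\le\beta\}$. The map $t_K$ moves $v$ across the latter set only if $c(v)$ and $\beta$ lie in one gap of $K$. Hence (P4) and \eqref{fin} hold for $X$.

For $x\in X_p$, the set $U_x=e^{-1}U^p_x$ satisfies (P1) and (P3). It remains to define $U_y$ for $y=\langle x,\ell\rangle$ with $\ell<c(x)$. We use the following observation.

\smallskip
$(*)$ \emph{Let $s$ map a clopen subset of $X$ into $X$. Suppose that, for each clopen $U$, the points which $s$ moves across $U$ are covered by finitely many clopen sets on each of which $s$ is continuous. Then $s$ is continuous.}
\smallskip

Indeed, the set of these points is then clopen, and hence so is $s^{-1}U$. By (P2) and (P4), $(*)$ applies to $t_N$ for $N\in\N_p$, because $c^{-1}$ of a gap of $N$ is clopen. On $B=\{v:c(v)\le\ell\}$ define
\[
sv=t_{\La(c(v),\ell)}v\ \text{ if }c(v)<\ell,\qquad sv=v\ \text{ if }c(v)=\ell .
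\]
Then $s$ fixes every $v$ with $c(v)\in o(\ell)$. For each $\La=\La(\gamma,\ell)$, it agrees with $t_\La$ on the clopen set $c^{-1}(\La^-,\La^+]$, where $t_\La$ is continuous. So $s$ is continuous by \eqref{fin} and $(*)$.

Let $N$ have least rank among the members of $\N_p$ which contain $\ell$, and put $\Pi=t_Ns$. If there is no such member, put $\Pi=s$. Define
\[
U_y=\{v\in B:e\Pi v\in U^p_x\}.
\]
This set is clopen and contains $y$. Any other $v\in U_y$ with $c(v)=\ell$ has the form $\langle z,\ell\rangle$ with $h(z)<h(x)$. Then $h(v)<h(y)$ by the choice of $\xi_0$ and $r$. So (P1) holds.

For (P3), let $\ell\in K\in\K_p$. It suffices to show that $\Pi t_Kv=\Pi v$ when $\gamma=c(v)<\ell$ and $\gamma\notin K$. Let $\La=\La(\gamma,\ell)$. If $K$ is of the form $K_{\La'}$, or if $K$ is a model and $\La\in K$, then $\gamma\in\La^\circ$ and $\La^+\in K$. In this case (P5) gives
\[
st_Kv=t_\La t_Kv=t_\La v=sv .
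\]
Otherwise $K$ is a model and $\La\notin K$. By Lemma \ref{orbit}, $\La\notin N$, $N(\gamma)\in K$ and $K(\gamma)\in o(\ell)$. In particular $N(\gamma)\in K_\La$. Two applications of (P5) give
\[
\Pi t_Kv=t_Nt_Kv=t_Nv=t_Nt_\La v=\Pi v. \qedhere
\]
\end{proof}

Only the amalgamation remains.

\begin{proof}[Proof of Lemma \ref{amalg}]
We first find $\bp\in D\cap M$ whose coordinates reflect those of $\bq$ (Claim \ref{exists}). We then show that an $\eta$-condition is compatible with each of its reflections.

Call $N\in\N_\bq$ \emph{low} if $\tau_N<\tau_M$, and \emph{high} otherwise. For $\eta\in M\cap\kappa^{+++}$, $\eta>0$, let $q$ denote $q_\eta$ if $\eta\in S_\bq$. If $\eta\notin S_\bq$, let $q$ be the trivial $\eta$-condition with the models of $\N_\bq$ that contain $\eta$. If $M$ is a $\kappa$-model, then $M\in\N_q$, so $t_M$ is defined on $X_q$. If $M$ is a $\kappa^+$-model, put $t_Mz=z$ for $c(z)\in M$, and $t_Mz=t_{\La_M(c(z))}z$ otherwise.

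\begin{claim}
In both cases, (P2)--(P5) and fullness hold for $q$ with $M$ counted among its models.
\end{claim}

\begin{proof}
Let $M$ be a $\kappa^+$-model, $\gamma\notin M$ and $\La=\La_M(\gamma)$. Then $M(\gamma)=\La^+=K_\La(\gamma)$ and $t^\gamma_M=t^\gamma_\La$. This gives (P2), fullness, and (P5) for $K=M$. Property (P4) follows from \eqref{fin}. Every ordinal in $M\cap[\gamma,\eta]$ belongs to $K_\La$, which gives (P3), and (P5) for $K'=M$.
\end{proof}

Put $\sigma=t_M$, $R=X_q\cap M$ and $L_R=c[R]$. Thus $R=\{z\in X_q:c(z)\in M\}$. If $\La^\circ$ meets $L_R$, then $\La\in M$, so by fullness
\begin{equation}\label{root}
\La^\circ\cap L_R\ne\emptyset\ \Longrightarrow\ \La^+\in L_R .
\end{equation}
In particular $t_\La[R]\subset R$ for all $\La$.

\begin{claim}\label{sigma}
The map $\sigma$ is a continuous retraction of $X_q$ onto $R$. It commutes with every $K_\La$, and $U^q_x=\sigma^{-1}(U^q_x\cap R)$ for $x\in R$.
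\end{claim}

\begin{proof}
Continuity follows as in $(*)$, and the last assertion is (P3). Let $\gamma=c(z)\in\La^\circ$. If $M(\gamma)<\La^+$, then $\La^+\in M$, so $t^\gamma_\La\sigma z=t_\La z=\sigma t_\La z$ by (P5). If $M(\gamma)\ge\La^+$, then (P5) gives $\sigma t_\La z=\sigma z=t_\La^\gamma\sigma z$.
\end{proof}

\begin{definition}
A full $\eta$-condition $p\in M$ is a \emph{reflection} of $q$ if the following hold.
\begin{enumerate}[(R1)]
\item $R=\{a\in X_p:c(a)\in L_R\}$, and the maps $t_\La$ of $p$ and $q$ agree on $R$. There is a continuous retraction $\rho:X_p\to R$ such that $U^p_x=\rho^{-1}(U^q_x\cap R)$ for $x\in R$, and $\rho$ commutes with every $K_\La$.
\item If $\N_q$ has a low member, then
\begin{enumerate}[(a)]
\item $N\cap M\cap[c(a),c(\rho a))=\emptyset$ for all $a\in X_p$ and all low $N\in\N_q$;
\item there is a bijection $\varphi:X_q\to X_p$ which is the identity on $R$ and satisfies $\rho\varphi=\sigma$, such that for each $K\in\N_p$ there is $K^*\in\N_q$ with $t_K\varphi=\varphi t_{K^*}$.
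\end{enumerate}
\end{enumerate}
\end{definition}

\begin{claim}\label{exists}
There is $\bp\in D\cap M$ such that, for every $\eta\in S_\bp$, the condition $p_\eta$ is a reflection of the corresponding $q$. Moreover $S_\bq\cap M\subset S_\bp$.
\end{claim}

\begin{proof}
By Lemma \ref{models}(b) and the closure of $M$ under small sequences, there is $Y\in M$ with $Y\subset M$ which includes $S_\bq\cap M$ and $N\cap M\cap\kappa^{+++}$ for all low $N$.

For each $\eta\in S_\bq\cap M$, enumerate $X_q$ by an ordinal below $\kappa$. Record which indices name which points of $R$, and record the maps on indices induced by $\sigma$ and by the $t_K$ for $K\in\N_q$. Record also the sets $U^q_x\cap R$ for $x\in R$, and the nontrivial values of the maps $t_\La$ on $R$. All these data together form an element of $M$.

Consider the following assertion about $\bp$. It is a full member of $D$, $S_\bp\cap Y=S_\bq\cap M$, and for each $\eta\in S_\bq\cap M$ the set $X_{p_\eta}$ has an enumeration such that:
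\begin{itemize}
\item the points of $R$ have the recorded indices, and the maps $t_K$ for $K\in\N_{p_\eta}$ induce the recorded maps;
\item the map $\rho$ given by the record of $\sigma$ witnesses (R1), and $Y\cap[c(a),c(\rho a))=\emptyset$ for all $a$.
\end{itemize}
Its parameters are in $M^*$, and $\bq$ satisfies it by Claim \ref{sigma}. So some $\bp\in M^*$ satisfies it, and $\bp\in M$. For $\eta\in S_\bq\cap M$, the two enumerations give $\varphi$.

If $\eta\in S_\bp\setminus S_\bq$, then $\eta\in M\setminus Y$, so no low model contains $\eta$. Then (R2) is vacuous, $R=\{\infty\}$, and (R1) holds with $\rho$ constant.
\end{proof}

Fix such a $\bp$. The members of $\N_\bp$ are subsets of $M$, so none of them contains an $\eta\in S_\bq\setminus M$. In these coordinates we keep $q_\eta$. To obtain a common extension of $\bp$ and $\bq$, it is now enough to prove:
\begin{equation}\tag{$\dag$}
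\begin{gathered}
\text{if $p$ is a reflection of $q$, then $p$ and $q$ have a common}\\
\text{extension whose set of models is $\N_p\cup\N_q$.}
\end{gathered}
\end{equation}

Put $L_p=c[X_p]$, a small closed subset of $M$. We have $X_p\cap X_q=R$. By (R1), $R$ is closed in both spaces and inherits the same topology from both. Let $X=X_p\cup X_q$ be the compact Hausdorff space obtained by gluing them along $R$. The function $c$ is continuous on $X$, and so are the retractions
\[
e_p=\mathrm{id}_{X_p}\cup\sigma:X\to X_p,\qquad e_q=\rho\cup\mathrm{id}_{X_q}:X\to X_q .
\]
Put $U_x=e_p^{-1}U^p_x$ for $x\in X_p$, and $U_x=e_q^{-1}U^q_x$ for $x\in X_q$. The two definitions agree for $x\in R$. Both retractions strictly increase $h$ at the points they move, because $z\in U^q_{\sigma z}$ and $a\in U^p_{\rho a}$. So $X$ is a frame.

We now extend the maps $t_K$ to $X$, without changing their names. A model in $\N_p\cap\N_q$ is treated for the moment as two different indices. Applied to these two indices, (P5) will show that the two maps coincide.

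For $t_\La$ take the union of the two given maps. For $K\in\N_p$ put $t_Kz=t_K(e_pz)$. Since $K\subset M$, we have $c(t_Kz)=K(c(z))$. For $K\in\N_q$, $a\in X_p$ and $\gamma=c(a)$, put $t_Ka=a$ if $\gamma\in K$. If $\gamma\notin K$, let $\La=\La_K(\gamma)$ and put
\begin{equation}\label{def}
t_Ka=\begin{cases}t^\gamma_K\rho a&\text{if }\La^+\in L_R,\\ t_\La a&\text{if }\La^+\notin L_R.\end{cases}
\end{equation}
By \eqref{root}, this agrees with the old value when $a\in R$. Formula \eqref{def} is also true for $K=K_\La$: if $\La^+\in L_R$, then $t_\La a\in R$, and so $t_\La a=\rho t_\La a=t^\gamma_\La\rho a$.

By (R2)(a),
\begin{equation}\label{low}
K\cap L_p\subset L_R\quad\text{for low }K\in\N_q .
\end{equation}
In \eqref{def} we have $\La^+\in K\cap L_p$, so for low $K$ the first alternative always applies. Also, for every $K\in\K_p\cup\K_q$ and $z\in X$,
\begin{equation}\label{factor}
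K(c(z))\in M\ \Longrightarrow\ t_Ke_pz=t_Kz .
\end{equation}
For $K\in\N_p$ this is the definition. For $K\in\K_q$ and $z\in X_q$ it is (P5) in $q$.

\begin{sublemma}\label{comm}
(P2) holds. Moreover $e_p$ commutes with the members of $\K_p$, and $e_q$ commutes with the members of $\K_q$.
\end{sublemma}

\begin{proof}
It suffices to check continuity on each of the closed sets $X_p^\gamma$ and $X_q^\gamma$. For $t_\La^\gamma$ there is nothing to prove. Let $K$ be a model and $\gamma\notin K$. The points $z\in X^\gamma$ with $c(z)<K(\gamma)$ form a clopen subset of $X^\gamma$, outside which $t^\gamma_K$ is the identity. On its new part, $t^\gamma_K$ is given by a single one of the continuous maps $t^\gamma_K\sigma$, $t^\gamma_K\rho$ and $t^\gamma_\La$, because $\La_K$ is constant on gaps. The other requirements in (P2) are immediate.

Commutation with $K_\La$ follows from Claim \ref{sigma} and (R1). For $K\in\N_p$, and for the first alternative of \eqref{def}, it follows from the definition. In the second alternative, \eqref{root} gives $c(\rho a)\ge\La^+\ge K(\gamma)$. So $e_qt_Ka=t^\gamma_\La\rho a=\rho a=t^\gamma_Ke_qa$.
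\end{proof}

The next two claims describe the high and the low models.

\begin{claim}\label{hi}
Let $N\in\N_q$ be high, $z\in X$, and $\gamma=c(z)<\ell\in N\cap M$, where $\ell\le\eta$. If $\La(\gamma,\ell)\notin N$, then $z\in X_q\setminus R$, $M(\gamma)\in N$ and $\sigma t_Nz=\sigma z$.
\end{claim}

\begin{proof}
By Lemma \ref{orbit}, $\La(\gamma,\ell)\notin M$ and $M(\gamma)\in N$. So $\gamma\notin M$, whence $z\notin X_p$. Now use (P5) in $q$.
\end{proof}

\begin{claim}\label{lo}
Let $N\in\N_q$ be low, $a=\varphi b$ and $N(c(a))\in M$. Then $N(c(b))=N(c(a))\in L_R$ and $t_Na=t_Nb\in R$.
\end{claim}

\begin{proof}
If $b\in R$, then $a=b$. Otherwise $c(a)<c(\rho a)=M(c(b))$ and $c(a)\in M$, so $c(a)<c(b)$. In both cases (R2)(a) gives
\[
c(a)\le c(b)\le c(\sigma b)=c(\rho a)\le N(c(a)).
\]
Hence $N(c(b))=N(c(a))\in M$, and $t_Nb\in R$ by fullness. If $b\notin R$, then $c(a)\notin N$, and $t_Na=t_N\rho a=t_N\sigma b=t_Nb$ by \eqref{def} and \eqref{factor}.
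\end{proof}

\begin{sublemma}\label{coh}
(P5) holds.
\end{sublemma}

\begin{proof}
Let $\gamma=c(z)$ and $\delta=K(\gamma)\in K'$. We may assume that $\gamma$ belongs to neither $K$ nor $K'$.

\smallskip
\noindent\textbf{Case 1.} \emph{$K,K'\in\K_p$.}

We may assume that $z\in X_q$ and that at least one of $K,K'$ is a model. Then $\delta\in M$. Since $\gamma\le c(t_{K'}z)\le\delta$, we obtain from \eqref{factor}, Sublemma \ref{comm} and (P5) in $p$ that
\[
t^\gamma_Kt_{K'}z=t^\gamma_Ke_pt_{K'}z=t^\gamma_Kt^\gamma_{K'}\sigma z=t^\gamma_K\sigma z=t_Kz .
\]

\noindent\textbf{Case 2.} \emph{$K,K'\in\K_q$.}

We may assume that $z\in X_p$. Let $\La=\La_K(\gamma)$ and $\La'=\La_{K'}(\gamma)$. If $\La\subsetneq\La'$, then \eqref{exit} gives $\delta\le\La^+<K'(\gamma)\le\delta$, which is absurd. So $\La'\subset\La$.

If $\La'^+\in L_R$, then $\La^+\in L_R$ by \eqref{root}. By \eqref{def} and (P5) in $q$,
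\[
t^\gamma_Kt_{K'}z=t^\gamma_Kt^\gamma_{K'}\rho z=t^\gamma_K\rho z=t_Kz .
\]

Suppose that $\La'^+\notin L_R$. Then $w=t_{K'}z=t_{\La'}z$ is in $X_p$, and $c(w)=\La'^+$. If $\La'=\La$, then $t_Kz=w$ and $c(w)\ge\delta$, so $t^\gamma_Kw=w$ as required. If $\La'\subsetneq\La$, then $c(w)<\delta$ by \eqref{exit}. So the same alternative of \eqref{def} applies to $z$ and $w$. In the first one,
\[
t_Kw=t^\gamma_K\rho t_{\La'}z=t^\gamma_Kt^\gamma_{\La'}\rho z=t^\gamma_K\rho z=t_Kz .
\]
In the second one, $t_Kw=t_\La t_{\La'}z=t_\La z=t_Kz$.

\smallskip
\noindent\textbf{Case 3.} \emph{$\{K,K'\}=\{N,N'\}$, where $N\in\N_q$ and $N'\in\N_p$.}

Here $\delta\in N\cap N'\subset M$. Let $\La=\La(\gamma,\delta)$. If $\La\in K'$, then $\gamma\in\La^\circ$, $\La^+\in K'$ and $\delta\in K_\La$. By Cases 1 and 2,
\[
t^\gamma_Kt^\gamma_{K'}=t^\gamma_Kt^\gamma_\La t^\gamma_{K'}=t^\gamma_Kt^\gamma_\La=t^\gamma_K .
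\]
So assume that $\La\notin K'$. Then also $\La\notin K$, for otherwise $\La^+=\delta\in K'$, contrary to \eqref{inK}. Thus $\La\notin N$.

\smallskip
\noindent\textbf{Case 3.1.} \emph{$N$ is high.}

By Claim \ref{hi}, $z\in X_q$, $M(\gamma)\in N$ and $\sigma t_Nz=\sigma z$. If $K'=N$, then $c(t_Nz)\le\delta$ and
\[
t_Kt_Nz=t_K\sigma t_Nz=t_K\sigma z=t_Kz .
\]
If $K=N$, then $\delta\le M(\gamma)\le N'(\gamma)\le\delta$. So $t_Kz$ and $t_{K'}z$ both equal $\sigma z$, which is fixed by $t^\gamma_K$.

\smallskip
\noindent\textbf{Case 3.2.} \emph{$N$ is low.}

By Lemma \ref{orbit}(b), $N(\gamma)\in M$. Also $N'(\gamma)\in M$. By \eqref{factor} we may replace $z$ with $e_pz$; this does not change $N(\gamma)$ or $N'(\gamma)$. So let $z=\varphi b\in X_p$, and let $N^*\in\N_q$ correspond to $N'$ as in (R2)(b). By Claim \ref{lo},
\[
N(c(b))=N(\gamma)\in L_R\quad\text{and}\quad t_Nz=t_Nb\in R .
\]

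Suppose that $K=N$. Then $\delta\in L_R\cap N'$. A point $x\in R$ with $c(x)=\delta$ is fixed by $t_{N'}$, hence by $t_{N^*}$, so $\delta\in N^*$. The point $w=t_{N'}z=\varphi t_{N^*}b$ satisfies $\gamma\le c(w)\le\delta$, so Claim \ref{lo} applies to it. Together with (P5) in $q$, this gives
\[
t_Nw=t_Nt_{N^*}b=t_Nb=t_Nz .
\]

Suppose that $K=N'$. Then $\delta\in L_p\cap N$, so $\delta\in L_R$ by \eqref{low}. Thus $t_{N'}z\in R$, and therefore $t_{N^*}b=t_{N'}z$. In particular $N^*(c(b))=\delta\in N$. We have $c(t_Nz)\le\delta$, and (P5) in $q$ gives
\[
t_{N'}t_Nz=t_{N'}\varphi t_Nb=\varphi t_{N^*}t_Nb=\varphi t_{N^*}b=t_{N'}z. \qedhere
\]
\end{proof}

\begin{sublemma}
(P3) holds.
\end{sublemma}

\begin{proof}
Let $\ell=c(x)\in K$. If $x\in X_p$ and $K\in\K_p$, or if $x\in X_q$ and $K\in\K_q$, use Sublemma \ref{comm}. If $K\in\N_p$, then $\ell\in M$, so $x\in X_p$. We are left with $x\in X_p\setminus R$ and $K\in\N_q$. Then $K$ is high by \eqref{low}.

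Let $\gamma=c(z)\notin K$. If $\gamma>\ell$, neither $z$ nor $t_Kz$ is in $U_x$. So let $\gamma<\ell$ and $\La=\La(\gamma,\ell)$. If $\La\in K$, then $t^\gamma_\La t_Kz=t_\La z$ by Sublemma \ref{coh}, and we already know that $t_\La$ moves no point across $U_x$. If $\La\notin K$, then $e_pt_Kz=e_pz$ by Claim \ref{hi}, and $U_x=e_p^{-1}U^p_x$. In both cases $z\in U_x$ if and only if $t_Kz\in U_x$.
\end{proof}

\begin{sublemma}
(P4) holds.
\end{sublemma}

\begin{proof}
Fix a clopen $U\subset X$. First let $K\in\N_p$. The points of $X_p$ are handled by (P4) in $p$. If $t_K$ moves $z\in X_q$ across $U$, then either $\sigma$ moves $z$ across $U$, or $t_K$ moves $\sigma z$ across $U$. Each possibility allows only finitely many values of $K(c(z))=K(M(c(z)))$.

Now let $K\in\N_q$, and suppose that (P4) fails. Then there are points $a_n\in X_p$ $(n<\omega)$ which $t_K$ moves across $U$, such that the ordinals $\gamma_n=c(a_n)$ lie in a strictly increasing sequence of gaps of $K$. Their supremum $\ell$ belongs to $K\cap L_p$. Let $\La_n=\La_K(\gamma_n)$.

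We show that $\ell\in L_R$, and that $\La_n^+\in L_R$ for all but finitely many $n$. For low $K$ this follows from \eqref{low}. Let $K$ be high. As $\La(\gamma_n,\ell)\in M$, Lemma \ref{orbit}(a) gives $\La(\gamma_n,\ell)\in K$. Hence $\La_n^+\le\ell$. In fact $\gamma_n<\La_n^+<\ell$, since $\cf(\La_n^+)>\kappa$ and $\cf\ell=\omega$. So no interval occurs infinitely often among the $\La_n$. By \eqref{fin} in $p$, the second alternative of \eqref{def} applies to only finitely many $a_n$. Thus $\La_n^+\in L_R$ for almost all $n$, and $\ell\in L_R$ because $L_R$ is closed.

So $t_Ka_n=t_K^{\gamma_n}\rho a_n$ for almost all $n$. By (P4) in $q$, the map $t_K^{\gamma_n}$ moves $\rho a_n$ across $U$ for only finitely many $n$. Hence $\rho$ moves almost all the $a_n$ across $U$. The points which $\rho$ moves across $U$ form a closed subset of $X_p$, which therefore contains an accumulation point $a$ of the $a_n$. But $c(a)=\ell\in L_R$, so $a\in R$ and $\rho a=a$. This is a contradiction.
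\end{proof}

We have constructed an $\eta$-condition on $X$ with set of models $\N_p\cup\N_q$. By Sublemma \ref{comm}, the maps $e_p$ and $e_q$ witness that it extends $p$ and $q$. This proves $(\dag)$ and Lemma \ref{amalg}.
\end{proof}

\end{document}
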